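\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\allowdisplaybreaks
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\I}{\infty}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Cu}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\lec}{\lesssim}
\newcommand{\gec}{\gtrsim}
\newcommand{\la}{\lessapprox}
\newcommand{\ti}{\widetilde}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[Periodic mBO below the energy space]{Unconditional well-posedness for the defocusing periodic modified Benjamin-Ono equation below the energy space}
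\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that there is $s_0<1/2$ such that the defocusing modified Benjamin-Ono equation is globally well-posed in $H^s(\T)$ for $s>s_0$ and data of any size, with uniqueness among all distributional solutions in $L^\I_tH^s$.
After a gauge transform, the high frequencies split into blocks, each solving a cubic Schr\"odinger equation with large mass and a small force.
The key ingredient is a Lipschitz bound for the periodic defocusing Schr\"odinger flow which is polynomial, rather than exponential, in the mass.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the Cauchy problem for the defocusing modified Benjamin-Ono equation on $\T=\R/2\pi\mathbb{Z}$:
\begin{equation}\label{mBO}
\p_tu=-\Hi\p_x^2u-u^2\p_xu,\qquad u(0)=u_0\in H^s(\T).
\end{equation}
Here $u$ is real valued and $\Hi$ is the Hilbert transform, with symbol $-i\operatorname{sgn}k$.
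Smooth solutions conserve the $L^2$ norm and the energy
\[ \int_\T\Big(\frac12u\Hi\p_xu+\frac1{12}u^4\Big)dx. \]

Guo, Lin and Molinet \cite{GLM14} proved global well-posedness in the energy space $H^{1/2}(\T)$, following the result of Kenig and Takaoka \cite{KT06} on the line.
Uniqueness in these works holds in auxiliary spaces.
Kishimoto \cite{K19} proved \emph{unconditional} uniqueness in $H^s(\T)$ for $s>1/2$ and both signs of the nonlinearity, and in \cite[Remark~1.2]{K25} he singled out the endpoint $s=1/2$ as a goal.
Below the energy space, a priori bounds are known for $s>1/4$; see Guo \cite{G11} for the line and Schippa \cite{S21} for the torus.
To our knowledge, uniqueness for \eqref{mBO} has not been established in any class at such regularity.
The derivative Schr\"odinger equation has the same threshold $1/2$, and there it was crossed by means of complete integrability \cite{KNV23}.
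The equation \eqref{mBO} is not known to be integrable.

Our main result is the following.

\begin{thm}\label{thm}
There exists $s_0<1/2$ with the following properties.
\begin{enumerate}
\item If $s>s_0$, the distributional solution of \eqref{mBO} is unique in $L^\I((0,T);H^s(\T))$ for any $T>0$.
\item If $s_0<s\le1/2$, every real $u_0\in H^s(\T)$ generates a global solution $u\in C(\R;H^s(\T))$. The map $u_0\mapsto u$ is continuous from $H^s$ to $C([-T,T];H^s)$ for any $T>0$.
\end{enumerate}
\end{thm}

\begin{rem}
Part (1) contains the defocusing case of the endpoint problem just mentioned.
The $s_0$ given by our proof is close to $1/2$, and we do not determine the optimal value.
We claim nothing for the focusing equation, for which Theorem~\ref{thm:NLS} below fails because of modulational instability.
\end{rem}

Let us explain the obstruction at $s=1/2$.
The envelope of a wave packet of frequency $N$ and unit $H^s$ norm approximately solves
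\begin{equation}\label{NLS}
i\p_ta+\p_x^2a=2|a|^2a,\qquad x\in\T,
\end{equation}
with $\|a\|_{L^2}\sim A=N^{1/2-s}$.
For $s<1/2$ this is a large-data problem.
Iteration of the local theory \cite{B93} gives a Lipschitz constant $\exp(A^C)$ for its flow, while the errors in the approximation gain only a power of $N$.
Unlike for the modified KdV equation \cite{TT04}, the leading dynamics is not a rotation of individual Fourier modes.
We overcome this by the following bound, which may be of independent interest.

\begin{thm}\label{thm:NLS}
Let $a$ be a smooth solution of \eqref{NLS} and $A=1+\|a(0)\|_{L^2}$.
Every solution of the linearized equation
\begin{equation}\label{lin}
i\p_tw+\p_x^2w=4|a|^2w+2a^2\bar w
\end{equation}
satisfies $\|w(t)\|_{L^2}\le C(1+|t|)A^6\|w(0)\|_{L^2}$ with an absolute constant $C$.
\end{thm}

Growth linear in $t$ is what Birkhoff coordinates \cite{GK14} suggest; the point is the dependence on $A$.
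We measure $w$ by its matrix elements in the eigenbasis of the Zakharov-Shabat operator.
The connection between squared eigenfunctions and \eqref{lin} is classical \cite{Ka76}, and our comparison of Hilbert-Schmidt and Sobolev norms is in the spirit of \cite{KVZ18}.

The reduction of \eqref{mBO} to \eqref{NLS} uses no integrability.
We use a gauge transform of Tao's type \cite{T04}, in a form close to \cite{GLM14,K19}, together with refined Strichartz estimates \cite{KoT03,BGT04} and modulation decompositions as in \cite{MV15}.
As in \cite{K25}, we first remove the interactions between separated frequencies and then analyze those that remain.

The article is organized as follows.
Section~\ref{sec:gauge} introduces the gauge transform.
In Section~\ref{sec:red} we deduce Theorem~\ref{thm} from Theorem~\ref{thm:NLS} and a non-resonant estimate (Proposition~\ref{prop:fund}).
That estimate is proved in Section~\ref{sec:nr}, and Theorem~\ref{thm:NLS} in Section~\ref{sec:NLS}.

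\medskip
\textbf{Notations}.
We write $f=\sum\hat f(k)e^{ikx}$ and $f'=\p_xf$.
The projections onto positive, negative, zero and nonzero frequencies are $P_+$, $P_-$, $P_c$, $P_{\neq c}$, and $\p_x^{-1}$ is the mean-zero primitive.
For an interval $I$, $P_I$ is the sharp projection onto $I$.
The letters $N,K,J,M$ denote dyadic numbers, $P_K=\varphi_K(-i\p_x)$ is a smooth inhomogeneous Littlewood-Paley projection with $\varphi_K\ge0$, and $f_K=P_Kf$.

We put $\kappa=1/100$, let $\e>0$ be a sufficiently small absolute constant, and set $s_0=1/2-\e$.
For $0<T\le1$, let $X^b$ be the restriction to $[0,T]$ of the Bourgain space with norm $\|\langle\tau+k^2\rangle^b\F_{t,x}f\|_{L^2_\tau\ell^2_k}$.
Put $X=X^{1/2+\e}$ and $Y=X^{-1/2+\e}$.
We use the standard facts, uniform in $T$,
\[ X\subset C_TL^2,\qquad L^{4/3}_TL^2\subset Y,\qquad \|f\|_X\lec\|f(0)\|_{L^2}+\|(\p_t-i\p_x^2)f\|_Y, \]
and Bourgain's estimate $X^{3/8}\subset L^4_{t,x}$ \cite{B93}.

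\section{Gauge transform}\label{sec:gauge}

The change of unknown $u\mapsto2^{-1/2}u(t,x+\int_0^tP_c(u^2)\,dt')$ is a bijection of $L^\I_TH^s$ and a homeomorphism of $C_TH^s$.
It turns \eqref{mBO} into
\begin{equation}\label{mBO'}
\D u=-2P_{\neq c}(u^2)\p_xu,\qquad \D:=\p_t+\Hi\p_x^2,
\end{equation}
so we work with \eqref{mBO'} from now on.
On positive frequencies, $\D=\p_t-i\p_x^2$.
As usual, a solution in $L^\I_TH^s$ is identified with its weakly continuous representative.

\subsection{Conventions}
Fix a large $N$, and let $u$ be a distributional solution of \eqref{mBO'} on $[0,T]$, $T\le1$, with
\begin{equation}\label{hyp}
\|u\|_{L^\I_TH^{s_0}}\le N^\e.
\end{equation}
Set
\[ R=N^{1+\kappa},\qquad B=N^{1-\kappa}. \]
We write $\alpha\la\beta$ for $\alpha\le C_\e N^{C\e}\beta$, where $C$ does not depend on $\e$.
When a frequency $K>R$ is involved, a further factor $K^{C\e}$ is allowed.
In particular, logarithmic losses are harmless.

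Each estimate written with $\la$ has a \emph{difference version}.
If $\ti u$ is a second solution satisfying \eqref{hyp}, the difference of the quantities attached to $u$ and $\ti u$ obeys the same bound multiplied by
\[ d:=\|u-\ti u\|_{L^\I_TH^{s_0}}. \]
Almost all our estimates are multilinear in $u$, $W$ and $\bar W$, where $W$ is the gauge factor below.
Their difference versions follow by replacing one factor at a time.
We point out the places where more is needed.

Functions on $[0,T]$ are extended to $t\in\R$ by solving $\D f=0$ outside $[0,T]$, except that $W$ is extended by constants.
The norm $L^pL^q$ is the supremum of the $L^p_tL^q_x$ norms over unit time intervals.
Let $Q_{\le M}$ be a smooth cutoff to $|\tau+k|k||\lec M$, and $Q_{>M}=1-Q_{\le M}$.
If the space-time spectrum of $g$ lies in $\{|\tau+k^2|\gec M\}$, then
\begin{equation}\label{highmod}
\|g\|_Y\lec M^{-1/2+\e}\|g\|_{L^2L^2}.
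\end{equation}
To see this, multiply $g$ by a Schwartz function of $t$ with compact spectrum that does not vanish on $[0,1]$.

We call $f$ \emph{tame} if $\|f_K\|_{L^\I L^2}+K^{-1}\|\D f_K\|_{L^\I L^2}\la K^{-1/2}$ for all $K$.

\begin{lem}\label{lem:tame}
The solution $u$ is tame.
If $f$ is tame, then so is $Q_{\le M}f$, and
\[ \|f_K\|_{L^\I L^\I}\la1,\qquad \|f_K\|_{L^4L^\I}\la K^{-1/4},\qquad \|Q_{>M}f_K\|_{L^\I L^2}\la K^{1/2}M^{-1}. \]
\end{lem}

\begin{proof}
The first claim follows from $\|u^3\|_{H^{1/2-3\e}}\lec\|u\|_{H^{s_0}}^3$.
The claims on $Q_{\le M}$ and $Q_{>M}$ hold because $Q_{\le M}$ acts on $e^{t\Hi\p_x^2}f$ by convolution in time.
The $L^\I L^\I$ bound is Bernstein's inequality.
On time intervals of length $1/K$, the Euclidean Strichartz estimate $L^2\to L^4_tL^\I_x$ holds at frequency $K$ \cite{BGT04}.
By Duhamel's formula, the $L^4_tL^\I_x$ norm of $f_K$ on each such interval is $\la K^{-1/2}$.
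Now sum the fourth powers.
\end{proof}

For functions with frequencies $\lec R$ we shall freely use
\begin{equation}\label{prod}
\|f\|_{L^\I}\la\|f\|_{H^{1/2}},\qquad \|fg\|_{H^{\pm1/2}}\la\|f\|_{H^{1/2}}\|g\|_{H^{\pm1/2}}.
\end{equation}
If $f,g$ have nonnegative frequencies and $K\ge K'$, then $f_K'g_{K'}'$ has frequency $\sim K$.
Hence $\p_x^{-1}(f_K'g_{K'}')$ obeys the H\"older estimates of $K'f_Kg_{K'}$.
In particular,
\begin{equation}\label{prod2}
\|\p_x^{-1}(f'g')\|_{H^{-1/2}}\la\|f\|_{H^{1/2}}\|g\|_{H^{1/2}}.
\end{equation}

\subsection{Definition of the gauge transform}
Let $U=P_{\le R}u$ with a smooth cutoff, and define
\begin{gather*}
y=P_+U+\tfrac12P_cU,\qquad q=P_{\neq c}(U^2),\qquad \Phi=-\p_x^{-1}q+\int_0^tP_c(q^2)\,dt',\\
W=e^{-i\Phi},\qquad v=Wy.
\end{gather*}
Thus $U=y+\bar y$.
These functions are smooth in $x$ and Lipschitz in $t$, so the computations below are valid for any distributional solution.
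For $v$ only, we put $v_K=P_+P_Kv$.

We have $\D U=-2qU'+E'$, where
\[ E=-\tfrac23\big(P_{\le R}(u^3)-U^3\big)+2\big(P_c(u^2)-P_c(U^2)\big)U. \]
Differentiating $U^2$ in time, we find
\begin{equation}\label{Phit}
\p_t\Phi=2P_{\neq c}(U\Hi U')+2i\p_x^{-1}(y'^2-\bar y'^2)+q^2-2\p_x^{-1}P_{\neq c}(UE').
\end{equation}

\begin{lem}\label{lem:W}
The following estimates hold.
\begin{enumerate}
\item $\|E\|_{L^\I_TH^{1/2}}\la1$ and $\|E\|_{L^2_TL^2}\la R^{-3/4}$.
\item $\|W\|_{L^\I H^{3/2}}+\|W'\|_{L^\I L^\I}+\|\p_tW\|_{L^\I H^{-1/2}}+\|v\|_{L^\I_TH^{1/2}}\la1$, and $\|P_KW\|_{L^4_TL^\I}\la K^{-5/4}$.
\item For $N^{0.9}\le K\lec R$ we have $\|v_K\|_{L^4L^\I}\la K^{-1/4}$ and
\[ \|Wy_K-v_K\|_{L^\I_TL^2}+K^{-1}\|Wy_K'-v_K'\|_{L^\I_TL^2}\la K^{-3/2}. \]
\item If $\|g\|_{L^\I_TH^{-1/2}}\la1$ and $\hat g=0$ on $[K/16,16K]$, then
\[ \|P_{[K/8,8K]}(Wg)\|_{L^4_TL^2}\la K^{-3/4}. \]
\end{enumerate}
\end{lem}

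\begin{proof}
(1) The first bound follows from the product estimates.
For the second we argue as in \cite{CET94}.
Let $\phi_R$ be the kernel of $P_{\le R}$ and $\delta_h=u(\cdot-h)-U$.
Since $\int\phi_R(h)\delta_h\,dh=0$,
\[ P_{\le R}(u^3)-U^3=\int\phi_R(h)\big(3U\delta_h^2+\delta_h^3\big)\,dh. \]
Lemma~\ref{lem:tame} gives $\|\delta_h\|_{L^\I L^2}\la R^{-1/2}\langle Rh\rangle$ and $\|\delta_h\|_{L^4L^\I}\la R^{-1/4}\langle Rh\rangle$.
Also $|P_c(u^2-U^2)|\la R^{-1}$, and the claim follows.

(2) Use $W'=iqW$, $\p_tW=-iW\p_t\Phi$ and \eqref{prod}--\eqref{Phit}.
The last bound holds because $U$, and hence $qW$, has norm $\la1$ in $L^4_TC^{1/4}$.
For the difference version, note that
\begin{equation}\label{Wdiff}
\|W-\ti W\|_{L^\I L^\I}\lec\big(1+\|u\|_{L^\I_TL^4}+\|\ti u\|_{L^\I_TL^4}\big)^3d,
\end{equation}
with a constant independent of $N$.

(3) The commutator $[W,P_+P_K]$ has norm $\lec K^{-1}\|W'\|_{L^\I}$ on $L^2$ and on $L^\I$.
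The $L^\I$ bound and Lemma~\ref{lem:tame} give the first claim.
For the $L^2$ estimate, apply the commutator bound to $P_{\gec K}y$.
The contribution of $P_{\ll K}y$ is $\la\|P_{\gec K}W\|_{L^2}\la K^{-3/2}$.
The same argument applies with $P_+P_K$ replaced by $K^{-1}\p_xP_+P_K$.

(4) The piece $g_{K'}$ contributes only through frequencies of $W$ of size $\gec\max(K,K')$.
Now use (2).
\end{proof}

\subsection{Equation after the gauge transform}
Define
\[ \Cu(f,g,h)=2\big[f\bar g'h-P_c(f\bar g')h-P_c(h\bar g')f\big]. \]
Equivalently,
\begin{equation}\label{Csymb}
\widehat{\Cu(f,g,h)}(k)=-2i\sum_{k=k_1-k_2+k_3}\mu\,k_2\,\hat f(k_1)\overline{\hat g(k_2)}\hat h(k_3),\qquad \mu=1-\mathbf 1_{k_1=k}-\mathbf 1_{k_3=k}.
\end{equation}
When these frequencies are nonnegative, the resonance function is
\begin{equation}\label{Omega}
\Omega=k^2-k_1^2+k_2^2-k_3^2=2(k-k_1)(k-k_3).
\end{equation}

Since $\Phi'=-q$, we have $(\p_t-i\p_x^2)v=W\F$ with
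\[ \F=P_+(-2qU'+E')+2qy'+(q'+iq^2-i\p_t\Phi)y. \]
Insert \eqref{Phit} and use $q'-2iU\Hi U'=4U\bar y'$ and $4Uy-2U^2=2y^2-2\bar y^2$.
This gives
\begin{equation}\label{eq:v}
\F=\Cu(y,y,y)+2y\,\p_x^{-1}(y'^2-\bar y'^2)+P_+E'+2iy\,\p_x^{-1}P_{\neq c}(UE')+G,
\end{equation}
where $G=2P_-(qU')-2\bar y^2\bar y'+2P_c(U^2)\bar y'$ has only negative frequencies.
By \eqref{prod} and \eqref{prod2}, every term in \eqref{eq:v} has norm $\la1$ in $L^\I_TH^{-1/2}$.
Moreover,
\begin{equation}\label{Epot}
\p_x^{-1}P_{\neq c}(UE')=P_{\neq c}(UE)-\p_x^{-1}P_{\neq c}(U'E),
\end{equation}
with $\|UE\|_{L^2_TL^2}\la R^{-3/4}$ and $\|U'E\|_{L^2_TL^1}\la R^{-1/4}$.

\begin{lem}\label{lem:cost}
For $N^{0.9}\le K\lec R$ we have $\|\D v_K\|_{L^2L^2}\la R^{1/4}$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:W}\,(4), it suffices to show $\|P_+\F\|_{L^2_TL^2}\la R^{1/4}$.
Consider a dyadic piece of $P_+(y^2\bar y')$, and let $K'$ be the frequency of $\bar y'$.
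One of the other factors has frequency $\gec K'$, so Lemma~\ref{lem:tame} gives the bound $K'\cdot K'^{-1/2}\cdot K'^{-1/4}\lec R^{1/4}$.
The same bound holds for the second term of \eqref{eq:v}, with $K'$ the smaller frequency inside $\p_x^{-1}$.
For the remaining terms use $|P_c(y\bar y')|\la1$, Lemma~\ref{lem:W}\,(1) and \eqref{Epot}.
\end{proof}

\section{Reduction to the cubic Schr\"odinger equation}\label{sec:red}

The following proposition says that only interactions of nearby frequencies matter.
Its proof is given in Section~\ref{sec:nr}.

\begin{prop}\label{prop:fund}
Let $I\subset[N/4,4N]$ be an interval of length at most $B$.
Let $\chi$ be a smooth frequency cutoff at scale $B$, equal to $1$ within distance $B$ of $I$ and supported within distance $2B$.
Then, on $[0,T]$,
\[ \D P_Iv=P_I\Cu(\chi v,v,\chi v)+F_I,\qquad \|F_I\|_Y\la N^{-1/2-\kappa}. \]
\end{prop}

\subsection{Decomposition into blocks}
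We first show that the gauge transform of an arbitrary distributional solution obeys a good bound in $X$.

\begin{lem}\label{lem:X}
For $I\subset[N/3,3N]$ of length at most $B$, we have $\|P_Iv\|_X\la N^{-1/2}$.
\end{lem}

\begin{proof}
Put $a=N^{1/2}v$.
By Proposition~\ref{prop:fund}, $\D P_Ia$ is the sum of a term with $Y$ norm $\la1$ and a trilinear sum $\Lambda(a,a,a)$.
The symbol of $\Lambda$ is $O(|\mu|)$, and its inputs lie within distance $5B$ of $I$.
The part of $\Lambda$ with $\Omega=0$ is diagonal and has $L^\I L^2$ norm $\la1$.
Let $\Lambda_M$ be the part with $|\Omega|\sim M\lec N^2$.
For fixed $k$, there are $\la M$ pairs $(k_1,k_3)$ with $|\Omega|\sim M$.
The Cauchy-Schwarz inequality therefore gives
\[ \|\Lambda_M(f,g,h)\|_{L^2}\la M^{1/2}\|f\|_{L^2}\|g\|_{L^2}\|h\|_{L^2}. \]

Split each input using $Q_{\le\delta M}$, with $\delta$ small.
If all inputs have low modulation, the output has modulation $\gec M$.
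Its $Y$ norm is then $\la1$ by \eqref{highmod}.
Otherwise, put an input of high modulation in $L^2L^2$ and the others in $L^\I L^2$.
The result has $L^2L^2$ norm $\la z$, where $z$ is $1$ plus the $X$ norm of the part of $a$ within distance $5B$ of $I$.
Here we used that extension by constants preserves the $\dot H^{1/2+\e}$ seminorm in time, up to a constant.

Thus $P_Ia=p_1+p_2$ with $\|p_1\|_X\la1$ and $\|\D p_2\|_{L^2L^2}\la z$.
Since $\|p_2\|_{L^\I L^2}\le\|P_Ia\|_{L^\I L^2}+\|p_1\|_{L^\I L^2}\la1$, interpolation gives
\[ \|P_Ia\|_X\la z^{1/2+\e}\le z^{2/3}. \]
By Lemma~\ref{lem:cost}, $z\la N$ for all $I\subset[N/4,4N]$.
Iterate the last display $O(\log(1/\e))$ times, shrinking the range of $I$ by $O(B)$ at each step.
The losses in the exponent form a geometric series, so the lemma follows.
For the difference version, repeat the iteration for $(a-\ti a)/d$, using the bound just proved for $a$ and $\ti a$.
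\end{proof}

Let $\mathcal N(\alpha)=(|\alpha|^2-2P_c|\alpha|^2)\alpha$, and consider
\begin{equation}\label{fNLS}
i\p_t\alpha+\p_x^2\alpha=2\mathcal N(\alpha)+f.
\end{equation}

\begin{prop}\label{prop:block}
There are disjoint consecutive intervals $I$ of length $\sim B$, covering $[N/2,2N]$, with the following property.
If $n_I$ is the left endpoint of $I$, then $\alpha_I=n_I^{1/2}P_Iv$ solves \eqref{fNLS} with a force $f_I$, and
\[ \|\alpha_I\|_X\la1,\qquad \|f_I\|_Y\la N^{-\kappa}. \]
For two solutions the intervals can be chosen the same, and then $\|f_I-\ti f_I\|_Y\la N^{-\kappa}d$.
\end{prop}

\begin{proof}
The square of the $X$ norm is additive over disjoint sets of frequencies.
By Lemma~\ref{lem:X} and the pigeonhole principle, every interval of length $B/4$ in $[N/3,3N]$ contains a point $n$ such that
\begin{equation}\label{buffer}
N^{1/2}\|P_{[n-N^{1/2},\,n+N^{1/2}]}v\|_X\la(N^{1/2}/B)^{1/2}\le N^{-1/5}.
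\end{equation}
We can require the same for $\ti v$ at the same point.
Choose such points, spaced between $B/4$ and $B$ apart, as the endpoints of our intervals.

By Proposition~\ref{prop:fund}, it remains to estimate
\[ in_I^{1/2}P_I\Cu(\chi v,v,\chi v)-2\mathcal N(\alpha_I). \]
Both terms are trilinear sums in $n_I^{1/2}v$ with symbols $O(|\mu|)$.
For any bounded symbol, the $L^4$ estimate bounds such a sum in $X^{-3/8}$ by the product of the $X^{3/8}$ norms of its inputs.
We distinguish three kinds of summands.

If $|\Omega|\ge N^{1/2}$, one of the four modulations is $\gec N^{1/2}$.
Passing from $X^{\pm3/8}$ to $X$ and $Y$, we gain $N^{-(1/8-\e)/2}$.

If $|\Omega|<N^{1/2}$ and $\mu\neq0$, the four frequencies lie within distance $N^{1/2}$ of one another.
When all of them belong to $I$, the two symbols differ by $O(|k_2/n_I-1|)=O(N^{-\kappa})$.

In the remaining case, all frequencies lie within distance $N^{1/2}$ of an endpoint of $I$, and \eqref{buffer} applies.
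In the difference version it still applies to two of the three inputs.
\end{proof}

\subsection{Stability of the blocks}

\begin{lem}\label{lem:stab}
There is an absolute constant $C_1$ such that the following holds for $A$ large, depending on $\e$.
Let $\alpha,\ti\alpha\in X$ solve \eqref{fNLS} with forces $f,\ti f$ and the same smooth initial datum $\alpha_0$.
If $\|\alpha_0\|_{L^2}\le A$ and $\|f\|_Y,\|\ti f\|_Y\le A^{-C_1}$, then
\[ \|\alpha-\ti\alpha\|_X\le A^{C_1}\|f-\ti f\|_Y. \]
\end{lem}

\begin{proof}
Let $\alpha^*$ be the unforced solution with datum $\alpha_0$, and let $\mathcal L$ be the linearization of \eqref{fNLS} at $\alpha^*$.
We have $\alpha^*=e^{4itP_c|a|^2}a$, where $a$ solves \eqref{NLS}.
By Theorem~\ref{thm:NLS}, the propagator of $\mathcal Le=0$ between any two times in $[0,T]$ has norm $\lec A^6$ on $L^2$.

On a time interval of length $\delta$, the $L^4$ estimate bounds the trilinear form of $\mathcal N$ from $X^3$ to $Y$ with norm $\lec\delta^{1/16}$.
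Take $\delta=A^{-40}$.
On each interval $[t_j,t_j+\delta]$, the usual contraction argument gives $\|\alpha^*\|_X\lec A$.
It also solves $\mathcal Le=g$ there, with $\|e\|_X\lec\|e(t_j)\|_{L^2}+\|g\|_Y$.

Now let $\mathcal Le=g$ on $[0,T]$ with $e(0)=0$.
Solve the equation with zero datum on each of the $O(A^{40})$ steps, and transport the endpoint values by the homogeneous propagator.
Summing, we get $\|e\|_{L^\I_TL^2}\le A^C\|g\|_Y$.
Patching the local estimates then gives
\[ \|e\|_X\le A^C\|g\|_Y,\qquad \|\alpha^*\|_X\le A^C. \]

The function $\alpha^*+e$ solves \eqref{fNLS} exactly when $e=\mathcal L^{-1}(f+\mathcal R(e))$.
Here $\mathcal R(e)$ consists of quadratic and cubic terms in $e$, with norms at most $A^C$.
If $C_1$ is large, this map is a contraction on a ball of $X$ of radius $A^{-C'}$.
Its fixed point depends on $f$ with Lipschitz constant at most $A^{C_1}$.
The local theory gives uniqueness for \eqref{fNLS} in $X$, so the fixed point is $\alpha-\alpha^*$.
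The same holds for $\ti\alpha$, and the lemma follows.
\end{proof}

We apply this to the blocks, with $A=N^{C\e}$.
The smallness hypothesis holds once $\e$ is small and $N$ is large.
Define the dyadic energies
\[ \mathcal E_N(u)=\sum_k\varphi_N(k)|k||\hat u(k)|^2. \]

\begin{prop}\label{prop:main}
If $\e$ is small enough, there is $N_*$ such that the following holds for $N\ge N_*$.
\begin{enumerate}
\item If $u$ satisfies \eqref{hyp}, then $|\mathcal E_N(u(t))-\mathcal E_N(u(0))|\le N^{-\kappa/4}$ on $[0,T]$.
\item If $u,\ti u$ satisfy \eqref{hyp} and $u(0)=\ti u(0)$, then
\[ \|u_N-\ti u_N\|_{L^\I_TL^2}\lec N^{-1/2-\kappa/4}d+\|W-\ti W\|_{L^\I L^\I}\|u_N\|_{L^\I_TL^2}. \]
\end{enumerate}
\end{prop}

\begin{proof}
(1) The commutator bound in the proof of Lemma~\ref{lem:W}\,(3) allows us to replace $\mathcal E_N(u)$ by $2\sum_{k>0}\varphi_N(k)k|\hat v(k)|^2$, with an error $\la N^{-1/2}$.
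This sum equals $\pi^{-1}\sum_I\varphi_N(n_I)\|\alpha_I\|_{L^2}^2$ up to an error $\la N^{-\kappa}$.
Apply Lemma~\ref{lem:stab} with $\ti f=0$.
Since the unforced equation conserves the $L^2$ norm, $\|\alpha_I(t)\|_{L^2}$ varies by $\la N^{-\kappa}$.
There are $O(N^\kappa)$ blocks, and $\sum_I\|\alpha_I(t)\|_{L^2}^2\la1$.
By the Cauchy-Schwarz inequality, the total change is $\la N^{-\kappa/2}$.

(2) Here $v(0)=\ti v(0)$.
Proposition~\ref{prop:block} and Lemma~\ref{lem:stab} give $\|\alpha_I-\ti\alpha_I\|_X\la N^{-\kappa}d$.
Summing the squares, we obtain $\|v_N-\ti v_N\|_{L^\I_TL^2}\la N^{-1/2-\kappa/2}d$.
By the difference version of Lemma~\ref{lem:W}\,(3), $Wy_N-\ti W\ti y_N$ obeys the same bound.
Finally,
\[ \ti W(y_N-\ti y_N)=(Wy_N-\ti W\ti y_N)-(W-\ti W)y_N, \]
while $|\ti W|=1$ and $u_N=2\re y_N$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm}}

\emph{Uniqueness}.
We may assume $s_0<s<1/2$.
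Let $u,\ti u\in L^\I_TH^s$ be solutions with the same datum and $T\le1$.
In this paragraph, constants depend only on $s$ and the norms of $u,\ti u$.
Condition \eqref{hyp} holds for all large $N$.
Proposition~\ref{prop:main}\,(2) and \eqref{Wdiff} give
\[ N^{s_0}\|u_N-\ti u_N\|_{L^\I_TL^2}\le C\big(N^{-\kappa/4}+N^{s_0-s}\big)d. \]
Choose $N_0$ so large that the frequencies above $N_0$ contribute at most $d/2$ to $d$.
By Duhamel's formula and $H^{s_0}\subset L^6$, the remaining frequencies contribute at most $CTN_0^2d$.
Hence $d=0$ if $T$ is small.
The admissible $T$ depends only on the norms, so iteration proves (1).

\smallskip
\emph{A priori bounds}.
For real data in $H^{1/2}$, there is a global solution $u\in C(\R;H^{1/2})$ which conserves the $L^2$ norm and the energy \cite{GLM14}.
In the normalization \eqref{mBO'}, the energy is
\[ 2\pi\sum_N\mathcal E_N(u)+\frac13\int u^4\,dx. \]
Fix $T\ge1$, suppose $\|u_0\|_{H^{s_0}}\le m$, and let $N_0$ be large depending only on $m$ and $T$.
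Consider an interval $[0,T']\subset[0,T]$ on which $\|u(t)\|_{H^{s_0}}\le N_0^\e$.
Applying Proposition~\ref{prop:main}\,(1) on successive unit intervals, we have there
\begin{equation}\label{ENt}
|\mathcal E_N(u(t))-\mathcal E_N(u_0)|\le2TN^{-\kappa/4}\qquad(N\ge N_0).
\end{equation}
The right-hand side is summable in $N$.
Subtracting the high-frequency terms from the conserved energy, we get
\[ \sum_{N<N_0}\mathcal E_N(u(t))\le\sum_{N<N_0}\mathcal E_N(u_0)+C\|u_0\|_{L^4}^4+CTN_0^{-\kappa/4}\le C_mN_0^{2\e}. \]
Also $\sum_NN^{-1}\mathcal E_N(u(t))\lec m^2$ by conservation of the $L^2$ norm.
H\"older's inequality for $N<N_0$ and \eqref{ENt} for $N\ge N_0$ now give
\[ \|u(t)\|_{H^{s_0}}^2\lec m^2+\sum_NN^{-2\e}\mathcal E_N(u(t))\le C_mN_0^{2\e(1-2\e)}\le\tfrac14N_0^{2\e}. \]
By continuity in time, this bound and \eqref{ENt} hold on all of $[0,T]$.

\smallskip
\emph{Existence and continuity}.
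Let $s_0<s\le1/2$, and let $u_{0,n}\in H^{1/2}$ converge to $u_0$ in $H^s$.
By \eqref{ENt}, the corresponding solutions are bounded in $C_TH^s$ and their high-frequency tails are uniformly small.
By the equation, each Fourier coefficient is equicontinuous in time.
The sequence is therefore precompact in $C_TH^s$.
Every limit point is a distributional solution with datum $u_0$, so the whole sequence converges by (1).
This proves existence.

Now suppose that data in $H^s$ converge to $u_0$.
Approximate the $n$-th datum by an $H^{1/2}$ datum so closely that the two solutions differ by at most $1/n$ in $C_TH^s$.
The preceding argument then gives continuity.
Negative times are covered by the symmetry $u(t,x)\mapsto u(-t,-x)$.\hfill$\Box$

\section{Proof of the non-resonant estimate}\label{sec:nr}

In this section we prove Proposition~\ref{prop:fund}.
Let $\Pi$ be a smooth frequency cutoff, equal to $1$ on $[N/16,16N]$ and supported in $[N/32,32N]$.
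A term is \emph{negligible} if its projection by $P_I$ has $Y$ norm $\la N^{-1/2-\kappa}$.
By Lemma~\ref{lem:W}\,(4), $W(1-\Pi)g$ is negligible whenever $\|g\|_{L^\I_TH^{-1/2}}\la1$.
We may therefore insert or remove $\Pi$ in each term of \eqref{eq:v}, and in each of their dyadic pieces.

For a trilinear interaction with signed input frequencies $\xi_1,\xi_2,\xi_3$ and output $k=\sum\xi_i$, put $\Omega=k|k|-\sum\xi_i|\xi_i|$.
This agrees with \eqref{Omega}.
The dyadic sizes of the inputs, in decreasing order, are denoted by $K_1\ge K_2\ge K_3$.

We need two lemmas.
The first uses only the original unknown.
The second uses the better time regularity of $v$.

\begin{lem}\label{lem:NR1}
Let $\Lambda$ be a trilinear Fourier multiplier with output in the support of $\Pi$ and inputs of sizes $K_1\ge K_2\ge K_3$.
Suppose $|\Omega|\gec JK_1$ on its support, where $1\le J\lec N$.
Suppose that $\|\Lambda(f_1,f_2,f_3)\|_{L^4L^2}$ is $\la S$ for tame inputs.
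Suppose also that it is $\la SK_1$ if two inputs are tame and the other has norm $\la1$ in $L^\I H^{-1/2}$.
Then, for tame inputs,
\[ \|P_I(W\Lambda(f_1,f_2,f_3))\|_Y\la S/J. \]
\end{lem}

\begin{proof}
Let $M=\delta JK_1$ with $\delta$ small.
Let $W_0$ be a smooth truncation of $W$ to space frequencies $\lec\delta J$ and time frequencies $\lec M$.
By Lemma~\ref{lem:W}\,(2) and Bernstein's inequality,
\[ \|W-W_0\|_{L^\I L^\I}\la J^{-1}+JM^{-1}\lec J^{-1}. \]
So replacing $W$ by $W_0$ costs $S/J$ in $L^4L^2$.
By Lemma~\ref{lem:tame}, replacing the inputs one at a time by $Q_{\le M}f_i$ costs $SK_1/M\sim S/J$.
What remains has modulation $\gec JK_1$, because multiplication by $W_0$ changes the modulation by $O(M+\delta JN)$.
By \eqref{highmod}, its $Y$ norm is $\la S(JK_1)^{-1/2}\lec S/J$.
\end{proof}

\begin{lem}\label{lem:NR2}
Let $f_1,f_2,f_3$ have frequencies $\lec R$ and satisfy
\[ \|f_i\|_{L^\I H^{1/2}}\la1,\qquad \|\D f_i\|_{L^2H^{1/2}}\la N^{0.95}. \]
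Let $\V$ be a bilinear Fourier multiplier with norm $\la1$ from $H^{1/2}\times H^{1/2}$ to $H^{-1/2}$, and put
\[ \Lambda=P_I\big[f_3\,P_JP_{\neq c}\V(f_1,f_2)\big]. \]
Suppose $|\Omega|\gec JB$ for all contributing frequencies.
Suppose also that $J\lec N^{0.95}$ or $\|\Lambda\|_{L^2L^2}\la N^{1/4}$.
Then $\Lambda$ is negligible.
\end{lem}

\begin{proof}
At fixed time we have
\[ \|\Lambda\|_{L^2}\la JN^{-1/2}\prod\|f_i\|_{H^{1/2}}. \]
Indeed, if $J\ll N$, then $f_3$ has frequency $\sim N$ and we put $P_J\V$ in $L^\I$.
If $J\gec N$, we put $P_J\V$ in $L^2$ and $f_3$ in $L^\I$.

With $M=\delta JB$, replacing each input by $Q_{\le M}f_i$ therefore produces an error in $L^2L^2$ of size
\[ \la JN^{-1/2}N^{0.95}M^{-1}\sim N^{-0.54}. \]
What remains has modulation $\gec JB$.
If $J\lec N^{0.95}$, \eqref{highmod} bounds it in $Y$ by $JN^{-1/2}(JB)^{-1/2}\lec N^{-0.52}$.
Otherwise the bound is $N^{1/4}(JB)^{-1/2}\lec N^{-0.72}$.
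\end{proof}

By Lemma~\ref{lem:cost}, the functions $v_K$ with $N^{0.9}\le K\lec R$ are admissible inputs in Lemma~\ref{lem:NR2}.
So are $y_K$ for $K\le N^{0.95}$, and the conjugates of all these functions.

\begin{proof}[Proof of Proposition~\ref{prop:fund}]
We estimate the terms of $W\F$ in turn.
The term $WG$ is negligible since $\Pi G=0$.

\smallskip
\underline{[1] The terms containing $E$}.
By \eqref{Epot}, $vP_{\neq c}(UE)$ is negligible.
For $Z=\p_x^{-1}P_{\neq c}(U'E)$ we have
\[ \|P_I(Zv)\|_{L^2}\lec\|Z\|_{L^\I}\|P_{\gec N}v\|_{L^2}+\|P_{\gec N}Z\|_{L^2}\|v\|_{L^\I}\la N^{-1/2}\|U'E\|_{L^1}, \]
so $Zv$ is negligible too.

It remains to treat $W\Pi E'$.
Let
\[ \mathcal T(f,g,h)=fgh-P_c(fg)h-P_c(gh)f-P_c(fh)g. \]
Then $\Pi E=-\frac23\Pi[\mathcal T(u,u,u)-\mathcal T(U,U,U)]$.
Expand this into dyadic pieces, each containing an input from $u-U$.
All inputs are tame, and $K_1\sim K_2\gec R$.
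Label them $f_1,f_2,f_3$ in order of size.

If $K_3\le CN$, the piece of $\Pi E'$ is a multiple of $\Pi\p_x[f_3P_{\neq c}(f_1f_2)]$.
Decompose $f_1f_2$ into frequencies of size $J\lec N$.
Then $|\xi_1|\xi_1|+\xi_2|\xi_2||\gec JK_1$, while $|k^2-\xi_3|\xi_3||\lec JN$.
Hence $|\Omega|\gec JK_1$.
If $K_3>CN$ with $C$ large, the terms containing $P_c$ vanish and $|\Omega|\gec K_3K_1$.
In this case we take $J=N$.

In both cases, Bernstein's inequality bounds the $L^2$ norm of the piece by $JN^{1/2}K_1^{-1}\prod\|f_i\|_{H^{1/2}}$.
Here $f_1$ and $f_2$ are put in $L^2$, and $f_3$ has frequency $\sim N$ if $J\ll N$.
Lemma~\ref{lem:NR1} applies with $S=JN^{1/2}K_1^{-1}$.
Summing over $K_1\gec R$ gives $N^{1/2}R^{-1}=N^{-1/2-\kappa}$.

\smallskip
We now decompose the first two terms of \eqref{eq:v} dyadically.
All frequencies are $\lec R$.
The pieces of $\Cu(y,y,y)$ fall into three classes:
\begin{align*}
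&\text{(a)}\quad K_2\le N^{0.95};\\
&\text{(b)}\quad K_2>N^{0.95},\ K_3\le N^{0.9};\\
&\text{(c)}\quad K_2>N^{0.95},\ K_3>N^{0.9}.
\end{align*}
A piece of $y\,\p_x^{-1}(y'^2-\bar y'^2)$ is put in class (a) if $K_2\le N^{1/4}$, and in class (b) otherwise.

\smallskip
\underline{[2] Class (a)}.
A piece which is not annihilated by $\Pi$ has exactly one high input.
That input is an unconjugated $y_{K_1}$ with $K_1\sim N$.
If it lies inside $\p_x^{-1}$, we write
\[ \p_x^{-1}(y_K'y_{K_1}')=y_K'y_{K_1}-\p_x^{-1}(y_K''y_{K_1}). \]
The last term has $L^2$ norm $\la N^{1/2}N^{-3/2}$, so its contribution is negligible.

Every piece is thus reduced to $y_{K_1}\V(f_1,f_2)$, where $f_1,f_2$ are low-frequency pieces of $y$.
Up to a constant, $\V$ is one of
\[ P_{\neq c}(f_1\bar f_2'),\qquad f_1f_2',\qquad \p_x^{-1}(f_1'f_2'),\qquad \p_x^{-1}(\bar f_1'\bar f_2'). \]
All of these have mean zero, and $\|\V\|_{L^\I L^\I}\la N^{0.95}$.
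By Lemma~\ref{lem:W}\,(3), we may replace $Wy_{K_1}$ by $v_{K_1}$ with an error $\la N^{-0.55}$.
For the part of $\V$ at frequency $J\lec N^{0.95}$, we have $|\Omega|\gec JN$.
This follows from \eqref{Omega} for the first form, and from $K_2\le N^{1/4}$ for the others.
Lemma~\ref{lem:NR2} shows that these terms are negligible.

\smallskip
\underline{[3] Class (b)}.
Insert $\Pi$.
We claim that $|\Omega|\gec NK_2$, and that each piece obeys the H\"older estimates of $K_2f_1f_2f_3$.

For $\Cu$, the terms containing $P_c$ vanish.
If the conjugated input is the lowest, then $K_1\sim N$ and \eqref{Omega} gives $|\Omega|\sim K_1K_2$.
Otherwise the conjugated input has size $\sim K_2$, and \eqref{Omega} gives $|\Omega|\sim NK_2$.

For $y\,\p_x^{-1}(y'^2)$, all $\xi_i$ are nonnegative, $K_1\sim N$, and $\Omega=2\sum_{i<j}\xi_i\xi_j$.
For $y\,\p_x^{-1}(\bar y'^2)$, let $-m_1,-m_2$ be the frequencies of the conjugated inputs.
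Then $\Omega=-2(km_1+km_2+m_1m_2)$ and $K_2\sim\max(m_1,m_2)$.
This proves the claim.

We apply Lemma~\ref{lem:NR1} with $J\sim NK_2/K_1$ and $S=K_2^{3/4}K_1^{-1/2}$.
For its first hypothesis, put the highest input in $L^\I L^2$, the second in $L^4L^\I$, and the third in $L^\I L^\I$.
For its second hypothesis, put the input controlled in $H^{-1/2}$ in $L^\I L^2$, and the higher of the other two in $L^4L^\I$.
This gives $K_2^{3/4}K_1^{1/2}$ or $K_2^{3/2}K_1^{-1/4}$, and both are $\lec SK_1$.
The resulting bound is
\[ S/J\sim N^{-1}K_1^{1/2}K_2^{-1/4}. \]
It is $\lec N^{-1/2-1/16}$ if $K_1\sim N$, and $\lec N^{-1}R^{1/4}$ if $K_1\gg N$, since then $K_1\sim K_2$.

\smallskip
\underline{[4] Class (c)}.
Since $|W|=1$, we can distribute $W$ over the three inputs of $\Cu$.
By Lemma~\ref{lem:W}\,(3), $W\Cu(y_K,y_{K'},y_{K''})$ then differs from $\Cu(v_K,v_{K'},v_{K''})$ by a term whose $L^2_TL^2$ norm is
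\[ \la R\,(N^{0.9})^{-3/2}(N^{0.9})^{-1/4}(N^{0.9})^{-1/4}=N^{-0.79}. \]
Writing $f,g,h$ for the three pieces of $v$, we split
\[ \Cu(f,g,h)=\Cu(\chi f,g,\chi h)+\Cu((1-\chi)f,g,h)+\Cu(\chi f,g,(1-\chi)h). \]
After projection by $P_I$, the first terms add up to $P_I\Cu(\chi v,v,\chi v)$.

The last two terms are treated alike.
Since $P_I(1-\chi)=0$,
\[ P_I\Cu((1-\chi)f,g,h)=2P_I\big[h\,P_{\neq c}\big((1-\chi)f\cdot\bar g'\big)\big]. \]
Localize the inner product to frequency $J$.
In \eqref{Omega} we then have $|k-k_1|\ge B$ and $|k-k_3|\sim J$, so $|\Omega|\gec JB$.
Putting one input in $L^\I L^2$ and two in $L^4L^\I$ bounds the $L^2L^2$ norm by $RN^{-0.9}\le N^{1/4}$.
Lemma~\ref{lem:NR2} shows that this term is negligible, which completes the proof.
\end{proof}

\section{Proof of the Lipschitz bound}\label{sec:NLS}

We prove Theorem~\ref{thm:NLS}.
By density we may assume that $w$ is smooth.
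Throughout this section, $\|\cdot\|$ is the $L^2$ norm.

\subsection{A norm adapted to the Lax operator}
Let
\[ L=\begin{pmatrix}-i\p_x&0\\0&i\p_x\end{pmatrix}+M_a,\qquad M_f=\begin{pmatrix}0&f\\\bar f&0\end{pmatrix}, \]
acting on $L^2(\T;\mathbb C^2)$.
This operator is self-adjoint, and this is where the defocusing sign enters.
It commutes with $(\psi_1,\psi_2)\mapsto(\bar\psi_2,\bar\psi_1)$.
Hence it has an orthonormal eigenbasis $2^{-1/2}(\phi_j,\bar\phi_j)$ with real eigenvalues $z_j$.
The $\phi_j$ form an orthonormal basis of $L^2(\T;\mathbb C)$ for the real inner product $\re\int f\bar g$.

By the Zakharov-Shabat Lax pair for \eqref{NLS} (see \cite{GK14}), the $z_j$ are constant in time, and the basis can be chosen so that
\begin{equation}\label{Lax}
\p_x\phi_j=iz_j\phi_j-ia\bar\phi_j,\qquad \p_t\phi_j=-i(2z_j^2+|a|^2)\phi_j+(2iz_ja+a')\bar\phi_j.
\end{equation}
The matrix elements of $M_f$ in this basis are
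\[ c_{jl}[f]=\re\int_\T\bar f\phi_j\phi_l\,dx. \]
We write $\Delta=z_j-z_l$.

\begin{lem}\label{lem:HS}
If $\lambda=C_0A^2$ with a large absolute constant $C_0$, then
\[ \sum_{j,l}\frac{c_{jl}[f]^2}{\Delta^2+4\lambda^2}\sim\lambda^{-1}\|f\|^2. \]
\end{lem}

\begin{proof}
Let $\mathcal R_a=(L-\xi-i\lambda)^{-1}$ for $\xi\in\R$.
Computing the Hilbert-Schmidt norm in the eigenbasis shows that the sum equals
\[ \frac\lambda{2\pi}\int_\R\|\mathcal R_aM_f\mathcal R_a\|_{HS}^2\,d\xi. \]
Since $\|\mathcal R_0\|_{L^2\to L^\I}\lec\lambda^{-1/2}$, both $M_a\mathcal R_0$ and $\mathcal R_0M_a$ have norm at most $1/2$.
Moreover,
\[ \mathcal R_aM_f\mathcal R_a=(1+\mathcal R_0M_a)^{-1}\,\mathcal R_0M_f\mathcal R_0\,(1+M_a\mathcal R_0)^{-1}. \]
The sum is therefore comparable to its value for $a=0$.
That value is $2\sum_{k,n}|\hat f(k)|^2((2n-k)^2+4\lambda^2)^{-1}\sim\lambda^{-1}\|f\|^2$.
\end{proof}

For $0<\eta\le1/2$, define
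\[ \Q(f)=\sum_{j,l}\frac{c_{jl}[f]^2}{\max(\Delta^2,\eta^2)}. \]
Lemma~\ref{lem:HS} implies
\begin{equation}\label{Qeq}
A^{-2}\|f\|^2\lec\Q(f)\lec A^2\eta^{-2}\|f\|^2,\qquad \sum_{|\Delta|\le1}c_{jl}[f]^2\lec A^2\|f\|^2.
\end{equation}
The lower bound is independent of $\eta$.
We shall show that $\Q$ varies at a rate proportional to $\eta$.

\subsection{Evolution of the matrix elements}
Put $g=\phi_j\phi_l$ and $h=\phi_j\bar\phi_l$.
The first equation in \eqref{Lax} gives $g'=i(z_j+z_l)g-2ia\re h$ and
\begin{equation}\label{hx}
\re h'=-\Delta\im h-2\im(\bar ag),\qquad \im h'=\Delta\re h.
\end{equation}
The second gives
\[ \p_tg=-i\big((z_j+z_l)^2+\Delta^2+2|a|^2\big)g+2\big(i(z_j+z_l)a+a'\big)\re h+2\Delta a\im h. \]
Computing $g''$ from \eqref{hx} and subtracting, we find
\[ \p_tg=ig''-4i|a|^2g+2ia^2\bar g-i\Delta^2g+4\Delta a\im h. \]
The first three terms on the right form the adjoint of \eqref{lin}.
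Hence
\[ \frac d{dt}c_{jl}[w]=\Delta^2c_{jl}[iw]+4\Delta\int\re(\bar aw)\im h\,dx. \]

Write $\re(\bar aw)=m+r'$, where $r$ is real with mean zero.
The constant $m$ is independent of time, since it is the linearization of the conserved mass.
By \eqref{hx},
\[ \Delta\int\im h\,dx=-2c_{jl}[ia],\qquad \int r'\im h\,dx=-\Delta r_{jl},\qquad r_{jl}:=\int r\re h\,dx. \]
Therefore
\[ \frac d{dt}c_{jl}[w]=\Delta^2\big(c_{jl}[iw]-4r_{jl}\big)-8m\,c_{jl}[ia]. \]
The function $ia$ also solves \eqref{lin}, and its $m$ and $r$ vanish.
So $\omega=w+8mt\,ia$ satisfies
\begin{equation}\label{cdot}
\frac d{dt}c_{jl}[\omega]=\Delta^2e_{jl},\qquad e_{jl}:=c_{jl}[i\omega]-4r_{jl}.
\end{equation}
Note that $r=\p_x^{-1}P_{\neq c}\re(\bar a\omega)$, so $\|r\|\lec A\|\omega\|$.

We need a bound for $e_{jl}$ near the diagonal.
Two integrations by parts using \eqref{hx} give
\[ \int r\re h\,dx=2c_{jl}[ia\,\p_x^{-1}r]-\Delta^2\int(\p_x^{-2}r)\re h\,dx. \]
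We have $\|\p_x^{-n}r\|_{L^\I}\lec\|r\|$ uniformly in $n\ge1$.
Thus, for $|\Delta|\le1/2$, iteration yields
\[ r_{jl}=2\sum_{n\ge0}(-\Delta^2)^nc_{jl}[ia\,\p_x^{-2n-1}r]. \]
With \eqref{Qeq}, this shows
\begin{equation}\label{ebound}
\Big(\sum_{|\Delta|\le1/2}e_{jl}^2\Big)^{1/2}\lec A^3\|\omega\|\lec A^4\Q(\omega)^{1/2}.
\end{equation}

\subsection{Almost conservation}
For large $\Gamma$, let $\Q_\Gamma$ be the sum defining $\Q(\omega)$ with the additional weight $\theta_l=\Gamma^2/(\Gamma^2+z_l^2)$.
These weights are summable, which justifies termwise differentiation.
By \eqref{cdot},
\begin{equation}\label{Qdot}
\frac12\frac d{dt}\Q_\Gamma=\sum_l\theta_l\sum_jc_{jl}[\omega]e_{jl}-\sum_{|\Delta|<\eta}\theta_l\Big(1-\frac{\Delta^2}{\eta^2}\Big)c_{jl}[\omega]e_{jl}.
\end{equation}

For fixed $l$, the numbers $c_{jl}[\omega]$ and $e_{jl}$ are the coefficients of $\omega\bar\phi_l$ and $i\omega\bar\phi_l-4r\phi_l$ in the real basis $(\phi_j)$.
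The functions $\omega\bar\phi_l$ and $i\omega\bar\phi_l$ are orthogonal for the real inner product.
Parseval's identity therefore gives $\sum_jc_{jl}[\omega]e_{jl}=-4c_{ll}[r\omega]$.
So the first sum in \eqref{Qdot} equals
\[ -4\Gamma^2\operatorname{tr}\big((L^2+\Gamma^2)^{-1}M_{r\omega}\big). \]
The operator $L^2+\p_x^2$ is bounded because $a$ is smooth.
Hence $(L^2+\Gamma^2)^{-1}-(-\p_x^2+\Gamma^2)^{-1}$ has trace norm $O(\Gamma^{-3})$.
The free resolvent contributes nothing to the trace, since $M_{r\omega}$ is off-diagonal.
Thus the first sum in \eqref{Qdot} is $O(\Gamma^{-1})$, uniformly on compact time intervals.

For the second sum, note that $\sum_{|\Delta|<\eta}c_{jl}[\omega]^2\le\eta^2\Q(\omega)$.
By \eqref{ebound} and the Cauchy-Schwarz inequality, it is $O(\eta A^4\Q(\omega))$.
Integrate \eqref{Qdot} in time and let $\Gamma\to\I$.
Gronwall's inequality gives
\[ \Q(\omega(t))\le e^{C\eta A^4|t|}\,\Q(w(0)). \]

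For a given $t$, choose $\eta=\frac12A^{-4}(1+|t|)^{-1}$.
Then \eqref{Qeq} yields
\[ \|\omega(t)\|\lec A^2\eta^{-1}\|w(0)\|\lec(1+|t|)A^6\|w(0)\|. \]
Finally, $\|w(t)-\omega(t)\|\lec|m||t|A\lec|t|A^2\|w(0)\|$.
This proves Theorem~\ref{thm:NLS}.\hfill$\Box$

\end{document}
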